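# Short Proofs of Contraction After Small Transients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Margaliot, Sontag and Tuller gave two sufficient conditions for a system to contract after an arbitrarily small transient: nested contractivity and interior contractivity. We give short proofs of both theorems under the original hypotheses. The first follows by taking a geometric mean of two bounds, which also removes the time transient from the conclusion. The second follows by maximizing one integral of the matrix measure, with no need to keep trajectories away from the boundary of the state space.

**Keywords:** Contraction, non-expansive systems, matrix measures, incremental stability.

## I. Introduction

In a contractive system the distance between any two solutions decays exponentially, with no overshoot. This yields uniqueness of equilibria and entrainment to periodic inputs [3], [4]. Several models in systems biology narrowly fail to be contractive. To treat them, Margaliot, Sontag and Tuller [1], [2] allowed an arbitrarily small overshoot or delay. The two theorems of [1] state that nested contractive systems contract after a small overshoot and short transient, and that interior contractive systems contract after a short transient. The first has since served, for example, as a model for results on reaction networks [5].

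Here we reprove both theorems. Comparisons and numbering refer to the arXiv versions of [1] and [2].

The earlier proofs of the first theorem choose an auxiliary norm whose distortion fits the prescribed overshoot, and then treat short and long delays separately. We fix one auxiliary norm, however distorted, and remove the resulting overshoot by a geometric mean. The delay disappears as well, which in [1] takes two further results (Lemma 1 and Proposition 4). We retain one step from [1]: the limit showing that the system is non-expansive.

The saving is larger for the second theorem. The earlier proofs use invariance of the interior, a covering argument for a uniform distance from the boundary, and a compact convex absorbing set inside the interior. We use none of these.

Our tools are standard. Interpolating between a uniform bound and a decaying bound is a common device, as are averaging the Jacobian along a segment [6] and iterating a gain over time windows. The closest related argument that we know is Coogan's [7, Thm. 3]. It proves convergence to a periodic orbit of a non-expansive system when the matrix measure is negative at one point of that orbit. Contraction over finite windows also appears in [8] for ribosome flow models and in [9] for skew-product semiflows. Our contribution is to use these tools to shorten the proofs in [1].

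Consider the system
$$\dot x=f(t,x) \tag{1}$$
on a convex, forward invariant set $\Omega\subseteq\mathbb R^n$. As in [1], $f$ and $J:=\partial f/\partial x$ are continuous, and for all $t_1\ge0$ and $a\in\Omega$ there is a unique solution $x(t,t_1,a)$, $t\ge t_1$, with value $a$ at time $t_1$. In the time-invariant case we write $x(t,a):=x(t,0,a)$.

A norm $|\cdot|$, with induced matrix norm $\|\cdot\|$, defines the matrix measure
$$\mu(A):=\lim_{h\downarrow0}\frac{\|I+hA\|-1}{h},$$
a continuous and convex function of $A$. The only result we quote is *Coppel's inequality* [10, Ch. III], [11, Sec. II.8]: if $A(\cdot)$ is continuous and $\dot z=A(t)z$, then
$$|z(t)|\le\exp\Big(\int_0^t\mu(A(s))\,ds\Big)|z(0)|,\qquad t\ge0. \tag{2}$$

Section II recalls the forms of contraction, Section III states the two theorems, and Section IV records some by-products. Section V contains the proofs.

## II. Definitions of contraction after small transients

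For $t_1\ge0$ and $a,b\in\Omega$, let
$$z(t):=x(t_1+t,t_1,a)-x(t_1+t,t_1,b),\qquad t\ge0.$$
System (1) is *contractive on* $S\subseteq\Omega$ with respect to (w.r.t.) $|\cdot|$ if there is $c>0$ such that $|z(t)|\le e^{-ct}|z(0)|$ for all $t,t_1\ge0$ and $a,b\in S$.

**Definition 1** ([1]). W.r.t. a norm $|\cdot|$, system (1) is

- *contractive after a small overshoot and short transient* (SOST) if for all $\varepsilon,\tau>0$ there is $\ell>0$ with $|z(t+\tau)|\le(1+\varepsilon)e^{-\ell t}|z(0)|$;
- *contractive after a small overshoot* (SO) if for all $\varepsilon>0$ there is $\ell>0$ with $|z(t)|\le(1+\varepsilon)e^{-\ell t}|z(0)|$;
- *contractive after a short transient* (ST) if for all $\tau>0$ there is $\ell>0$ with $|z(t+\tau)|\le e^{-\ell t}|z(0)|$;
- *non-expansive* (NE) if $|z(t)|\le|z(0)|$.

Each inequality must hold for all $t,t_1\ge0$ and $a,b\in\Omega$, with $\ell$ independent of these.

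Replacing $t$ by $t+\tau$ shows that SO implies SOST.

## III. Main results

### A. Contraction after a small overshoot

**Definition 2** ([1]). System (1) is *nested contractive* (NC) w.r.t. $|\cdot|$ if there are convex sets $\Omega_\zeta\subseteq\Omega$ and norms $|\cdot|_\zeta$ on $\mathbb R^n$, indexed by $\zeta\in(0,1/2]$, with the following properties.

- **(a)** The sets $\Omega_\zeta$ grow as $\zeta$ decreases, and their union is $\Omega$.
- **(b)** To each $\tau>0$ corresponds an index $\zeta(\tau)$, with $\zeta(\tau)\to0$ as $\tau\to0$, such that (1) is contractive on $\Omega_{\zeta(\tau)}$ w.r.t. $|\cdot|_{\zeta(\tau)}$, and $x(t,t_1,a)\in\Omega_{\zeta(\tau)}$ whenever $a\in\Omega$, $t_1\ge0$ and $t\ge t_1+\tau$.
- **(c)** The norms $|\cdot|_\zeta$ converge to $|\cdot|$: there are $s(\zeta)>0$, with $s(\zeta)\to0$ as $\zeta\to0$, such that $(1-s(\zeta))|y|\le|y|_\zeta\le(1+s(\zeta))|y|$ for all $y\in\Omega-\Omega$.

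**Remark 1.** In [1] the inequalities in (c) are printed for $y\in\Omega$, but the proof applies them to differences of states. We have written the condition as it is used there. Example 3 shows that this reading is needed.

**Theorem 1.** *If (1) is NC w.r.t. $|\cdot|$, then it is SO, and hence SOST, w.r.t. $|\cdot|$.*

The SOST conclusion is [1, Thm. 1]. Like the original proof, ours does not use (a).

### B. Contraction after a short transient

**Definition 3** ([1]). Let $\Omega$ be compact and convex. The time-invariant system $\dot x=f(x)$ is *interior contractive* (IC) w.r.t. $|\cdot|$ if

- **(a)** $x(t,a)\notin\partial\Omega$ for all $a\in\partial\Omega$ and $t>0$;
- **(b)** $\mu(J(x))<0$ for all $x\in\operatorname{Int}\Omega$.

**Theorem 2** ([1, Thm. 2]). *If $\dot x=f(x)$ is IC w.r.t. $|\cdot|$, then it is ST w.r.t. $|\cdot|$.*

**Remark 2.** Our proof uses IC only through the following consequence, which therefore suffices for ST on a compact convex invariant set:

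> **(H)** $\mu(J(x))\le0$ on $\Omega$, and for all $a\in\Omega$ and $\tau>0$ there is $s\in[0,\tau]$ with $\mu(J(x(s,a)))<0$.

**Example 1.** Let $\dot x=1-x^3$ on $\Omega=[-2,2]$. Then $\mu(J(x))=-3x^2$ vanishes only at $0$, which is not an equilibrium. Thus (H) holds and the system is ST. It is not IC. Moreover, for small $\tau$ the set reached at time $\tau$ still contains $0$, so an argument that confines the trajectories to a region where $\mu(J)<0$ cannot apply.

## IV. Additional relations

The last step in the proof of Theorem 1 gives a characterization.

**Proposition 1.** *For a given norm, the following are equivalent:*

1. *System (1) is SOST.*
2. *System (1) is SO.*
3. *System (1) is NE, and there are $M\ge1$ and $c>0$ such that $|z(t)|\le Me^{-ct}|z(0)|$ for all $t,t_1\ge0$ and $a,b\in\Omega$.*

The equivalence of 1) and 2) can also be assembled from [1], because the extra hypothesis of its Proposition 4 follows from NE. Condition 3) shows that in applications one auxiliary norm can replace a convergent family of norms.

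**Example 2.** The transcriptional module of [4] and [1, Ex. 4] is
$$\dot x=-\delta x+k_1y-k_2(e_T-y)x,\qquad \dot y=-k_1y+k_2(e_T-y)x,$$
with positive parameters and $\Omega=[0,\infty)\times[0,e_T]$. The off-diagonal entries of $J$ are nonnegative and its column sums are $-\delta$ and $0$, so the system is NE in the $L_1$ norm.

Following [4], take a weight $D=\operatorname{diag}(d,1)$, with $d:=(1+\delta/(2k_2e_T))^{-1}$. The column sums of $DJD^{-1}$ are at most $-c$, where $c:=\min\{\delta/2,(1-d)k_1\}$. Hence condition 3) holds with $M=1/d$, and the system is SO in the unweighted $L_1$ norm.

The final example justifies Remark 1.

**Example 3.** Let $\Omega$ be the closed Euclidean unit disc centered at $p=(2,2)^T$, and let
$$\dot x=\begin{bmatrix}-1/10&-1\\1&-1/10\end{bmatrix}(x-p).$$
This system is contractive in the Euclidean norm. Take every $\Omega_\zeta$ to be $\Omega$ and every $|\cdot|_\zeta$ to be the Euclidean norm. The norm $|y|:=\max\{(y_1^2+y_2^2)^{1/2},\,|y_1-y_2|\}$ agrees with the Euclidean norm on $\Omega$, so Definition 2 would hold if (c) were required only there.

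However, $z(0)=(1,1)^T$ gives $|z(\pi/2)|=2e^{-\pi/20}>\sqrt2=|z(0)|$. The system is therefore not NE w.r.t. $|\cdot|$, and by Proposition 1 it is not SOST.

## V. Proofs

*Proof of Theorem 1.* Let $c_\tau>0$ be a contraction rate on $\Omega_{\zeta(\tau)}$. At time $t_1+\tau$ both solutions lie in this set, so
$$|z(t)|_{\zeta(\tau)}\le e^{-c_\tau(t-\tau)}\,|z(\tau)|_{\zeta(\tau)},\qquad t\ge\tau. \tag{3}$$
Bound the exponential by $1$ and let $\tau\downarrow0$ with $t$ fixed. By (c) and the continuity of $z$,
$$|z(t)|\le|z(0)|,\qquad t\ge0. \tag{4}$$

Now take $\tau=1$ in (3). Put $c:=c_1$ and $M:=K^2e^{c}$, where $K\ge1$ satisfies $K^{-1}|\cdot|\le|\cdot|_{\zeta(1)}\le K|\cdot|$. Since $|z(1)|\le|z(0)|$,
$$|z(t)|\le Me^{-ct}|z(0)| \tag{5}$$
for $t\ge1$. For $t\le1$, (5) is weaker than (4), so it holds for all $t\ge 0$.

Given $\varepsilon>0$, choose $\theta\in(0,1)$ with $M^\theta\le1+\varepsilon$. By (4) and (5),
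$$|z(t)|=|z(t)|^{1-\theta}\,|z(t)|^{\theta}\le(1+\varepsilon)\,e^{-\theta ct}\,|z(0)|. \tag{6}$$
Neither $\theta$ nor $c$ depends on $t_1$, $a$ or $b$, so the system is SO. ∎

*Proof of Theorem 2.* By (a), each boundary point $a$ is the limit of the interior points $x(t,a)$ as $t\downarrow0$. Hence $\mu(J)\le0$ on $\Omega$, by (b) and continuity. Also, for any $a\in\Omega$ and $\tau>0$, at least one of $a$ and $x(\tau,a)$ is interior. Thus (H) holds.

For $u,v\in\Omega$, define
$$m(u,v):=\int_0^1\mu\big(J(ru+(1-r)v)\big)\,dr.$$
This function is continuous and nonpositive, and it is negative whenever $\mu(J(u))<0$. By time invariance we may take $t_1=0$. Then $\dot z=A(t)z$ with $A(t):=\int_0^1J\big(rx(t,a)+(1-r)x(t,b)\big)\,dr$, so (2) and the convexity of $\mu$ give
$$|z(t)|\le\exp\Big(\int_0^t m\big(x(s,a),x(s,b)\big)\,ds\Big)|z(0)|. \tag{7}$$
In particular, each map $x(s,\cdot)$ is $1$-Lipschitz.

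Fix $\tau>0$. The function
$$F(a,b):=\int_0^\tau m\big(x(s,a),x(s,b)\big)\,ds$$
is therefore continuous on the compact set $\Omega\times\Omega$, and it is negative by (H). Let $-\gamma<0$ be its maximum.

The interval $[0,t+\tau]$ contains the $\lfloor t/\tau\rfloor+1\ge t/\tau$ windows $[j\tau,(j+1)\tau]$, $0\le j\le\lfloor t/\tau\rfloor$. The $j$th window contributes $F(x(j\tau,a),x(j\tau,b))\le-\gamma$ to the integral in (7), and the remainder is nonpositive. Hence
$$|z(t+\tau)|\le e^{-(\gamma/\tau)t}\,|z(0)|,$$
which is ST with $\ell=\gamma/\tau$. ∎

*Proof of Proposition 1.* The computation (6) shows that 3) implies 2), and 2) implies 1) by Section II. Assume 1). Setting $t=0$ in the SOST inequality and letting $\varepsilon\downarrow0$ gives NE. Setting $\tau=\varepsilon=1$ gives $|z(t)|\le2e^{\ell}e^{-\ell t}|z(0)|$ for $t\ge1$, and NE extends this bound to $t\le1$. Thus 3) holds. ∎
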